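# Sybil-Proof Pool Formation in Oceanic Games: The Talmud Rule Is Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Proof of Stake protocols, stakeholders who cannot reach the validator threshold $h$ alone form pools and share the rewards. Kiayias, Koutsoupias, Markakis and Tsamopoulos (2025) modeled this process as an oceanic game and compared several sharing schemes in terms of decentralization and resilience to Sybil attacks. We study the corresponding design problem, measuring a scheme by the Price of Stability of its Sybil-proof equilibria.

We show that the Talmud rule, a classical solution for bankruptcy problems, achieves ratio 2 for every stake distribution, provided that the ocean of small players holds a total stake of at least $6h$. On these games no scheme satisfying a weak continuity condition does better, and the Shapley and proportional schemes have unbounded ratio. Over all games, no scheme whatsoever guarantees a ratio below 2. When the ocean also holds half of all stake, the Talmud rule attains ratio 1. Finally, we give a variation of proportional sharing with a constant ratio in every game, including games with no ocean.

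## 1 Introduction

A Proof of Stake protocol typically requires a minimum deposit from each validator, such as 32 ETH in Ethereum. Smaller stakeholders take part by forming pools, and every pool needs a rule for dividing its income. This rule determines which pools are stable, and hence how many of them the system ends up with.

A designer has two goals here. The first is decentralization: equilibria should have many pools. The second is resilience to Sybil attacks [Douceur 2002]: since identities are free, nobody should profit from spreading her stake over several of them.

Kiayias et al. [2025] formalized both goals in the oceanic model of Milnor and Shapley [1978], where finitely many large players coexist with a continuum of negligible ones. They showed that proportional sharing has optimal equilibria, which may however fail to be Sybil-proof. They also showed that the Shapley value has Sybil-proof equilibria within a factor $4/3+\epsilon$ of optimal, if all large stakes exceed $h/4$ and the ocean is large compared with these stakes. Their work leaves open whether any scheme meets both goals for general populations, and which scheme is best.

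### 1.1 Our contribution

We address the following question.

> *How much decentralization can a reward sharing scheme guarantee at equilibria that withstand all Sybil attacks?*

Our measure is the *Sybil-proof Price of Stability* (SPoS). It is the maximum feasible number of pools, divided by the number of pools in the best Sybil-proof equilibrium. We allow an attacker to create any number of identities in any pools, including her own.

Our main result is that the answer is a factor of exactly 2, for oceans of mass at least $6h$ and schemes satisfying a mild continuity condition. The optimal scheme treats a pool as a bankrupt estate. Each member claims what her stake would earn in a pool of size exactly $h$, and the claims are settled by the *Talmud rule* of Aumann and Maschler [1985].

This scheme has $\mathrm{SPoS}\le 2$ whenever the ocean has mass at least $6h$ (Theorem 3.4). The number of large players and their stakes are arbitrary, so the ocean may be a vanishing fraction of the system. With a large ocean, the regime in which the Shapley value gives $4/3$, the same scheme has $\mathrm{SPoS}=1$ (Theorem 3.3).

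The proof rests on a local condition. Suppose that a pool's stake, with its largest member counted twice, exceeds $2h$ by at most the second largest stake. Then stake that enters the pool earns at most half of its claim, and stake that leaves forfeits at least half. Among such pools, no redistribution of one's stake can be profitable.

We prove two lower bounds. Every scheme has $\mathrm{SPoS}\ge2$ in some game (Theorem 4.1), so full decentralization and Sybil resilience are incompatible. For every scheme that is continuous at pools of equal stakes, the bound 2 persists in arbitrarily large games with any prescribed ocean mass (Theorem 4.3). By comparison, the Shapley and proportional schemes have SPoS linear in the number of large players (Theorem 5.1).

For oceans smaller than $6h$ we do not determine the optimal constant, but we show that it is finite. Sharing in proportion to $a/(2h-a)$, where $a$ is the stake, gives SPoS at most 7 in every game and at most $4+o(1)$ in large games. If all stakes are small, a similar scheme is nearly optimal (Theorem 6.2).

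### 1.2 Related Work

The closest work is that of Kiayias et al. [2025], whose model we adopt. Its purely atomic case with proportional sharing is the selfish bin covering game of Cao and Yang [2009]. They prove that the Price of Stability is 1, and that strong equilibria can lose a factor of 2. They do not consider split stakes. Our constructions adapt next-fit bin covering [Assmann et al. 1984] and greedy load balancing [Graham 1969].

Bankruptcy problems go back to O'Neill [1982], and Aumann and Maschler [1985] showed that the Talmud rule is the nucleolus of the associated game. Merging and splitting of claims on a single estate were studied by de Frutos [1999], Ju [2003] and Moreno-Ternero [2007]. Our Lemma 3.2 is an oceanic version of a standard fact from that literature. Gallo and Inarra [2018] study core-stable coalitions under such rules, and Pálvölgyi et al. [2014] study players who spread claims over several given estates. In our setting the estates are created by the players, and their number is the objective.

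For blockchains, Brünjes et al. [2020] design the payments from the protocol to the pools, and Chen et al. [2019] axiomatize proportional block rewards. Kwon et al. [2019] prove an impossibility of decentralization in a different, dynamic model. Sybil-proofness within a single game has been studied for voting power [Aziz et al. 2011], reward distribution [Mazorra and Della Penna 2023] and contests for block production [Li et al. 2026]. We are not aware of an earlier Sybil-proof decentralization guarantee for arbitrary stakes in the threshold model.

## 2 Model and definitions

### 2.1 The oceanic model and reward sharing schemes

We scale stakes so that $h=1$. The population $N$ consists of finitely many *atomic* players and a continuum of non-atomic players, the *ocean*, of mass $L\ge0$. As in Kiayias et al. [2025], atomic player $i$ has stake $a_i\in(0,1)$. We write $A=\sum_i a_i$ and assume $A+L\ge1$.

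A pool $S$ consists of some atomic players and some mass of the ocean, and $m(S)$ denotes its total stake. The pool is *winning* if $m(S)\ge1$. A winning pool earns 1, and any other pool earns 0.

**Definition 2.1.** A *reward sharing scheme* divides the reward of every winning pool into nonnegative payments that sum to 1. The payments depend only on the multiset of atomic stakes in the pool and on its ocean mass. Equal stakes receive equal payments. The ocean's payment is spread uniformly, and its payment per unit of stake is the pool's *ocean rate*.

For a pool with no ocean, the ocean rate is the limit superior of the rate as a vanishing mass joins the pool.

### 2.2 Sybil-proof equilibria and Price of Stability

Fix a partition $\Pi$ of $N$ into winning pools, and let $W(\Pi)$ be the number of pools.

**Definition 2.2.** In a *Sybil strategy*, an atomic player withdraws her stake and redistributes it among the pools of $\Pi$. In each pool she may place finitely many atomic identities and a non-atomic mass, which we call *dust*. Dust is treated as part of the ocean. She collects the payments to all of her stake.

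Dust models a large number of tiny identities. An ordinary move to another pool is a special Sybil strategy. The player may also keep stake outside the pools of $\Pi$, but it earns nothing there because $a_i<1$.

**Definition 2.3.** The partition $\Pi$ is a *Sybil-proof equilibrium* if no atomic player gains from a Sybil strategy, and every pool that contains ocean has the highest ocean rate among the pools of $\Pi$.

Let $OPT(G)$ be the maximum number of disjoint winning pools in a game $G$. Clearly $OPT(G)\le\lfloor m(N)\rfloor$.

**Definition 2.4.** $\mathrm{SPoS}(G)$ is the minimum of $OPT(G)/W(\Pi)$ over all Sybil-proof equilibria $\Pi$. It is infinite if there are none.

**Remark 1.** The Sybil strategies of Kiayias et al. [2025] place at most one identity in each pool. We drop this restriction, since a permissionless pool cannot enforce it. Our upper bounds therefore hold under their definition too, and Theorem 5.1 uses only their strategies. The lower bounds of Section 4 use the larger strategy space.

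## 3 Analysis of the Talmud reward sharing scheme

### 3.1 Definition of the Talmud scheme in the oceanic model

The members of a winning pool of total stake $m$ claim their stakes, but only 1 is available. The Talmud rule spreads the shortfall $m-1$ as equally as possible, subject to nobody losing more than half of her claim.

Consider a winning pool $S$ with atomic stakes $a_j$, ocean mass $k$ and total stake $m\le2$. Define

$$D_S(\ell)=\frac k2+\sum_j\min\Big(\frac{a_j}2,\ell\Big),\qquad \lambda(S)=\min\{\ell\ge0: D_S(\ell)\ge m-1\}.$$

The *level* $\lambda(S)$ exists because $D_S(\ell)=m/2\ge m-1$ for large $\ell$.

**Definition 3.1.** If $1\le m\le2$, the *Talmud scheme* pays each atomic member

$$p_j(S)=a_j-\min\big(a_j/2,\ \lambda(S)\big)$$

and gives the remainder to the ocean. If $m>2$, it shares the reward in proportion to stake.

The first case is the rule of Aumann and Maschler, extended to infinitesimal claims. The second case departs from their rule, and it never occurs at our equilibria.

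If $\lambda(S)>0$, then $D_S(\lambda(S))=m-1$, so the ocean receives exactly $k/2$. If $\lambda(S)=0$, then $k/2\ge m-1$, and the ocean receives $k-(m-1)\in[k/2,k]$. The scheme is therefore valid, and it has the following property.

**Fact 1.** In a winning pool with $m\le2$, every member earns between $1/2$ and $1$ per unit of stake. If $m\ge2$, every member earns $1/m$ per unit.

**Example 3.1.** Take stakes $0.6$ and $0.4$ and ocean mass $0.6$. The level is $0.15$, and the payments are $0.45$, $0.25$ and $0.3$. If the first player withdraws $0.1$, her payment falls by $0.05$. If instead an outsider joins with $0.2$, he receives $0.1$. So stake moves into and out of this pool at the same price, $1/2$.

The next lemma lets us assume that an attacker uses a single identity in each pool.

**Lemma 3.2.** *Suppose that a player controls some atomic identities and dust in a pool, of total stake $s<1$. Replacing them by one identity of stake $s$ does not decrease her payment.*

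*Proof.* The total stake $m$ is unchanged, so only the case $1\le m\le2$ needs an argument. The replacement can only lower the function $D_S$, so it can only raise the level.

If the new level is 0, she receives $s$, which is the maximum by Fact 1. If it is positive, every other atomic member receives at most as much as before, and the rest of the ocean receives the minimum rate $1/2$. She receives everything else. ∎

### 3.2 The Price of Stability with a large ocean

We start with games in which Sybil resilience costs nothing.

**Theorem 3.3.** *Suppose that $L\ge2$ and that the atomic stakes can be packed into $K=\lfloor m(N)\rfloor$ bins of capacity 1. Then the Talmud scheme has a Sybil-proof equilibrium with $K$ pools, each of stake at most 2, and so $\mathrm{SPoS}=1$. In particular, this holds whenever $L\ge\max(2,A)$.*

*Proof.* Let $g_j\in[0,1]$ be the unused space in bin $j$, where some bins may be empty. Then $\sum_j g_j=K-A\in(L-1,L]$. Since $L\ge2$, the ratio $\mu=L/(K-A)$ lies in $[1,2)$.

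Form pool $j$ by adding ocean mass $\mu g_j$ to bin $j$. This uses the whole ocean, and pool $j$ has stake $1+(\mu-1)g_j\in[1,2]$. Its level is 0, because $\mu g_j/2\ge(\mu-1)g_j$. Every atomic player is thus paid her full stake, and by Fact 1 no Sybil strategy earns more.

If $g_j>0$, the ocean rate of pool $j$ is $1/\mu>1/2$. If $g_j=0$, any small added mass makes the level positive, so the ocean rate is $1/2$. Hence the ocean has no reason to move either.

For the last statement, start with one bin per player and merge two bins for as long as possible. If $b\ge2$ bins remain, any two of them hold more than 1. Hence $b<2A\le m(N)$, and so $b\le K$. ∎

### 3.3 The Price of Stability with an ocean of constant mass

We now come to our main upper bound.

**Theorem 3.4.** *In every game with $L\ge6$, the Talmud scheme has a Sybil-proof equilibrium in which every pool has stake at most 2. Hence $\mathrm{SPoS}\le2$.*

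The equilibria we construct consist of pools that behave like the one in Example 3.1.

**Definition 3.5.** Let $x\ge y$ be the two largest atomic stakes in a pool of total stake $m$, where a missing stake counts as 0. The pool is *balanced* if

$$2\le m+x\le2+y.$$

A balanced pool satisfies $1<m\le2$. A pool consisting only of ocean is balanced exactly when its mass is 2.

**Lemma 3.6.** *Let $S$ be a balanced pool.*

1. *If $S$ contains ocean, its ocean rate is $1/2$.*
2. *An outsider who places total stake $s<1$ in $S$, in any form, receives at most $s/2$.*
3. *An atomic member who withdraws stake $s\ge0$, and keeps the rest in $S$ in any form, loses at least $s/2$ of her payment from $S$.*

*Proof.* Let $k$ be the ocean mass of $S$, and write $\lambda=\lambda(S)$. The two inequalities of Definition 3.5 can be rewritten as

$$\frac{m-x}2\ \le\ m-1\ \le\ \frac{m-x+y}2. \tag{1}$$

*Part 1.* We already know this when $\lambda>0$. If $\lambda=0$, then

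$$m-1\le \frac k2\le\frac{m-x}2\le m-1.$$

Equality holds throughout, so the ocean receives $k-(m-1)=k/2$.

*Part 2.* By Lemma 3.2, we may assume that the outsider uses one identity. Let $S'$ be the enlarged pool. If $m+s\ge2$, the claim follows from Fact 1.

Otherwise, take any $0\le\ell<s/2$. The outsider and the largest original member contribute at most $\ell$ each to $D_{S'}(\ell)$. Everybody else contributes at most half of her stake. By (1),

$$D_{S'}(\ell)\le\frac{m-x}2+2\ell<m-1+s.$$

Hence $\lambda(S')\ge s/2$, and the outsider receives $s/2$.

*Part 3.* Let $a$ be the member's stake. If $s=a$, or if the pool stops winning, she loses her entire payment, which is at least $a/2\ge s/2$. Otherwise, by Lemma 3.2, we may assume that she keeps one identity of stake $a-s$. Let $S'$ be the resulting pool. We claim that

$$\lambda(S')\ge\lambda-s/2. \tag{2}$$

This is trivial if $\lambda\le s/2$, so assume that $\lambda>s/2$. By (1) we have $D_S(y/2)=(m-x+y)/2\ge m-1$, which gives $\lambda\le y/2$. The two largest members of $S$ therefore contribute exactly $\ell$ each to $D_S(\ell)$ for all $\ell\le\lambda$. For $0\le\ell<\lambda-s/2$ we obtain

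$$D_{S'}(\ell)\le D_S(\ell)\le D_S(\lambda)-2(\lambda-\ell)<m-1-s,$$

which proves (2). Her new payment is

$$a-s-\min\Big(\frac{a-s}2,\lambda(S')\Big)\ \le\ a-\min\Big(\frac a2,\lambda\Big)-\frac s2,$$

as required. ∎

**Corollary 3.7.** *Every partition into balanced pools is a Sybil-proof equilibrium of the Talmud scheme.*

*Proof.* A player who moves total stake $s$ out of her pool loses at least $s/2$ there, and gains at most $s/2$ from all other pools together. Pools that contain ocean have ocean rate $1/2$. By part 2 of the lemma, no other pool has a higher rate. ∎

It remains to place every player in a balanced pool. A greedy procedure does this except for a remainder of stake less than 2. We show that either the pools can absorb this remainder, or else Theorem 3.3 applies.

*Proof of Theorem 3.4.* We sort the atomic players by nonincreasing stake and cut the list into consecutive *groups*. For a group with total stake $m$ and largest stakes $x\ge y$, put

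$$d=\max(0,\ 2-m-x),\qquad e=2+y-m-x,\qquad w=e-d.$$

If $e\ge0$, adding any ocean mass in $[d,e]$ to the group produces a balanced pool. We call $d$ the group's *demand* and $w$ its *width*. Note that $w\le y<1$, and that $w=y$ if $m+x\le2$.

Each group starts with the next two players, or with one if only one is left. It is then extended as follows, for as long as players remain.

- If the earlier groups have total width less than 2, the group is *open*. We add the next player as long as $m+x\le2$ holds after the addition.
- Otherwise the group is *closed*. We add the next player as long as $m+x<2$ holds before the addition.

Every group has $e\ge0$. Indeed, this holds initially because $2x<2$, and each added stake is at most $y$.

Consider a group other than the last one. If it is closed, then $d=0$. If it is open and $d>0$, then the next player did not fit, so $d$ is smaller than her stake, which is at most $y=w$. Hence

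$$d\le w\quad\text{for every open group other than the last.} \tag{3}$$

The last group has $d<2$. We distinguish two cases.

**Case 1: the total width is at least 2.** The open groups have total width less than 3. By (3), the total demand is less than $3+2\le L$.

Give each group its demand, and write the remaining ocean mass as $2q+r$, where $q$ is a nonnegative integer and $0\le r<2$. Form $q$ pools of ocean mass 2. Distribute $r$ among the groups, giving each at most its width. All pools are now balanced, and Corollary 3.7 applies.

**Case 2: the total width is less than 2.** Now all groups are open, and each one fits into two bins of capacity 1. This is clear for a group of at most two players. A larger group satisfies $m+x\le2$. Assigning its players one at a time to the lighter of two bins gives loads that differ by at most $x$, so both loads are at most $(m+x)/2\le1$.

By (3), a group other than the last leaves unused space

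$$2-m=d+w+(x-y)\le2w+(x-y).$$

The differences $x-y$ of these groups sum to less than 1, because the groups are consecutive in sorted order. The last group leaves unused space less than 1, if we give it a single bin when $m\le1$.

The total unused space is thus less than $4+1+1\le L$. So we have used fewer than $A+L$ bins, and Theorem 3.3 applies.

In both cases every pool has stake at most 2, so there are at least $m(N)/2\ge OPT(G)/2$ pools. ∎

After sorting, the construction takes linear time, if identical ocean pools are listed once.

**Remark 2.** The ocean serves only to absorb the remainder. In an arbitrary game, declare all groups closed, so that only the last one has a positive demand $d<2$. Adding less than 2 units of ocean to the game makes the ocean mass equal to $d+2q$ for an integer $q\ge0$. Thus every game, even a purely atomic one, has a balanced partition once less than two validators' worth of non-atomic stake is added.

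## 4 Optimality of the Talmud scheme

Both of our lower bounds come from the same obstacle. Two members of a pool cannot both lose more than half of every unit that they withdraw, over a wide range of stakes. If other pools pay new stake more than $1/2$ per unit, somebody will move her surplus there.

### 4.1 A lower bound for all schemes

**Theorem 4.1.** *For every reward sharing scheme there is a game with $\mathrm{SPoS}\ge2$.*

*Proof.* Suppose not. Then every game with $OPT(G)=2$ has a Sybil-proof equilibrium with two pools. For $s\ge0$, let $r(s)$ be the ocean rate of the pool with one player of stake $0.99$ and ocean mass $0.01+s$.

First, for $\sigma\in(0,0.01]$, consider the game with one player of stake $0.99$ and $L=1.01+\sigma$. In a partition into two winning pools, her pool has ocean mass $0.01+s$ for some $s\in[0,\sigma]$, and the other pool has mass $1+\sigma-s$. At equilibrium the two ocean rates agree, so

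$$r(s)=\frac1{1+\sigma-s}>0.99.$$

This equation can hold with $s=0$ for at most one value of $\sigma$. We may therefore fix an $s\in(0,0.01]$ with $r(s)>0.99$.

Next, for $z\in[0.1,0.9]$, let $\pi(z)$ be the payment to a player of stake $z$ whose only partner has stake $0.9$. For $z\in[0.1+s,0.9]$, consider the game with stakes $z$, $0.9$, $0.99$ and $L=0.01$. It has $OPT(G)=2$.

The only partition into two winning pools puts the first two players together, and the third with the entire ocean. This partition must therefore be a Sybil-proof equilibrium. The first player could keep $z-s$ in her pool and send $s$ as dust to the other one. It follows that

$$\pi(z)\ge\pi(z-s)+0.99\,s.$$

Applying this $\lfloor0.8/s\rfloor$ times, starting from $z=0.9$, gives $\pi(0.9)\ge0.99\cdot0.79>1/2$. But equal stakes receive equal payments, so $\pi(0.9)=1/2$, a contradiction. ∎

### 4.2 A lower bound for large games

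The games above have only two pools and a small ocean. To match Theorem 3.4 on its own class of games, we need one weak assumption. It says that a player whose stake nearly equals that of her identical partners receives a nearly equal share.

**Definition 4.2.** A scheme is *regular* if there are arbitrarily small $\delta>0$ with the following property. For every integer $q\ge1/\delta$, consider the pool with one player of stake $s$, $q$ players of stake $\delta$, and ocean mass $k$. Then the payment to the first player tends to $1/(q+1)$ as $(s,k)\to(\delta,0)$.

Proportional sharing is regular. So is the Talmud scheme, since the ocean receives at most $k$ and two payments differ by at most the difference of the stakes. The Shapley scheme is regular as well: if $1/\delta$ is not an integer, a small perturbation does not change which coalitions win.

**Theorem 4.3.** *Fix a regular scheme, any $L\ge0$ and any $c<2$. There are games with ocean mass $L$ and arbitrarily large $OPT(G)$ in which $\mathrm{SPoS}>c$.*

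*Proof.* We may assume that $c\ge1$. Fix $\gamma\in(c,2)$ and $r\in(1/2,1/\gamma)$. Choose $\delta\in(0,1/4)$ as in Definition 4.2, small enough that

$$c(1+\delta)<\gamma-\delta\qquad\text{and}\qquad\kappa:=2r-\frac1{1-2\delta}>0. \tag{4}$$

Let $t=\lceil1/\delta\rceil$, so that $1-\delta\le(t-1)\delta<1$. Choose $\eta>0$ with

$$\eta<1-(t-1)\delta\qquad\text{and}\qquad\eta<\kappa\delta^2. \tag{5}$$

Call a pool *plain* if it consists of $q$ players of stake $\delta$, where $t\le q\le\gamma/\delta-1$, and ocean mass at most $\eta$. For these finitely many $q$ we have $1/(q+1)\ge\delta/\gamma>r\delta$. By regularity, after decreasing $\eta$ if necessary, we have the following property.

> (∗) An identity with stake in $[\delta-\eta,\delta]$ that joins a plain pool receives at least $r\delta$.

The game has $B=\lfloor L/\eta\rfloor+1$ *large* players of stake $1-\eta$, $n$ *small* players of stake $\delta$, and ocean mass $L$. Suppose that it has a Sybil-proof equilibrium with at least $OPT(G)/c$ pools. We derive a contradiction for all sufficiently large $n$.

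**Step 1: many pools are plain.** By (5), a winning pool with no large player and ocean mass at most $\eta$ has at least $t$ small players. So a pool that is not plain contains a large player, or more than $\eta$ of the ocean, or more than $\gamma/\delta-1$ small players. The number of such pools is at most

$$B+\frac L\eta+\frac{n\delta}{\gamma-\delta}.$$

On the other hand, $OPT(G)\ge\lfloor n/t\rfloor\ge n\delta/(1+\delta)-1$. By (4), at least $t$ pools are plain once $n$ is large enough.

**Step 2: some large player has few partners.** By (5), a large player can send identities of stake $\delta$ to $t-1$ different plain pools. By (∗) and (4), she would earn at least $r(1-\delta)>1/2$. So every large player currently earns more than $1/2$, and no two of them share a pool.

Since $B\eta>L$, some large player $i$ is in a pool $S$ with ocean mass $k<\eta$. This pool is winning, so it contains $j\ge1$ small players. Each of them earns at least $r\delta$, since she could move to a plain pool. Hence

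$$p_i(S)\le1-jr\delta. \tag{6}$$

If $j\ge t-1$, this would give $p_i(S)\le 1-r(1-\delta)<1/2$. Therefore $j\le t-2$.

**Step 3: the attack.** Player $i$ keeps stake $1-j\delta$ in $S$. She holds it as $t-2-j$ identities of stake $\delta$, together with dust of mass $1-(t-2)\delta>\delta$. The pool now has stake $1+k$, so it still wins.

The pool has $t-2$ atomic members, all with the same stake, so each of them receives at most $1/(t-2)\le\delta/(1-2\delta)$. The original ocean receives at most $k/\delta<\eta/\delta$, because it is paid at the same rate as her dust. Player $i$ collects everything except the payments to the $j$ small players and the original ocean.

She divides her remaining stake $j\delta-\eta$ into $j$ equal identities and sends them to different plain pools. By (∗), her total payment is at least

$$1-\frac{j\delta}{1-2\delta}-\frac\eta\delta+jr\delta\ =\ (1-jr\delta)+j\kappa\delta-\frac\eta\delta.$$

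By (5) and (6), this exceeds $p_i(S)$, a contradiction. ∎

Together, Theorems 3.4 and 4.3 solve the design problem.

**Corollary 4.4.** *For every $L\ge6$, the best worst-case SPoS of a regular scheme over games with ocean mass $L$ is exactly 2, and the Talmud scheme attains it.*

## 5 Sybil resilience of the Shapley and proportional schemes

Recall that the Shapley scheme pays each member the probability that she is the one who makes the pool winning, when the members arrive in random order. Without a large ocean, neither this scheme nor proportional sharing has a bounded SPoS.

**Theorem 5.1.** *Consider $n$ players of stake $3/4$ and an ocean of mass $L$. Under the Shapley or the proportional scheme, every Sybil-proof equilibrium has at most $4L+1$ pools. Hence $\mathrm{SPoS}\ge\lfloor n/2\rfloor/(4L+1)$. This holds even if attackers may place only one identity in each pool.*

*Proof.* At most $4L$ pools have ocean mass $1/4$ or more. Suppose that two pools $P$ and $Q$ have less, and that $m(P)\ge m(Q)$. Each of them has at least two atomic members.

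For the Shapley scheme, let a member of $P$ keep $3/8$ there and send $3/8$ to $Q$. In both pools, before and after this move, a coalition wins exactly when it has at least two atomic members. So the atomic members of each pool share its reward equally. The attacker keeps her payment from $P$ and gains a positive payment from $Q$.

For the proportional scheme, let a member of $P$ move a small amount of stake to $Q$. The pool $P$ still wins, since $m(P)\ge3/2$. Her payment changes at the rate

$$\frac1{m(Q)}-\frac{m(P)-3/4}{m(P)^2}>0,$$

so the move is profitable. ∎

## 6 A variation of proportional sharing for arbitrary games

Proportional sharing invites attacks because a member's reward per unit of stake falls as her stake grows. We can cancel this effect with a suitable convex weight, and the resulting scheme needs no ocean.

Let $\alpha\in(0,1]$ be a known upper bound on the atomic stakes. The choice $\alpha=1$ is always valid. Put $\beta=\max(1,2\alpha)$.

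**Definition 6.1.** Give an atomic stake $a$ the weight $f(a)=a/(\beta-a)$, and give ocean mass $k$ the weight $k/\beta$. The *proportional-to-odds* scheme shares the reward of a winning pool in proportion to weight.

**Theorem 6.2.** *Let*

$$C=\frac{\beta^2}{\beta-\alpha}=\begin{cases}1/(1-\alpha)&\text{if }\alpha\le1/2,\\ 4\alpha&\text{if }\alpha\ge1/2.\end{cases}$$

*In every game with atomic stakes at most $\alpha$, the proportional-to-odds scheme has a Sybil-proof equilibrium with $K=\max(1,\lfloor m(N)/C\rfloor)$ pools.*

*In particular, for $\alpha=1$ the SPoS is at most 7 in every game, and at most $4+o(1)$ as $OPT(G)\to\infty$.*

*Proof.* The ratio $f(s)/s$ is increasing and at least $1/\beta$. So identities and dust of total stake $s$ have total weight at most $f(s)$. This already shows that the grand coalition is a Sybil-proof equilibrium, and we may assume that $K\le m(N)/C$.

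Start with $K$ empty pools. Assign the atomic players in nonincreasing order of stake, each to a pool of least weight. Then pour the ocean continuously into the pools of least weight.

Let $\omega$ be the least weight of a pool at the end. Every pool that contains ocean has weight $\omega$. Every heavier pool has weight at most $\omega+f_0$, where $f_0$ is the smallest weight of one of its members.

We first bound $\omega$ from below. A pool of weight $\omega$ has stake at most $\beta\omega$. In a heavier pool, each stake satisfies

$$a=\frac{\beta f(a)}{1+f(a)}\le\frac{\beta f(a)}{1+f_0},$$

so the pool has stake at most $\beta(\omega+f_0)/(1+f_0)\le\beta\max(\omega,1)$. Summing over the pools gives $CK\le m(N)\le K\beta\max(\omega,1)$. Since $C/\beta>1$, we conclude that

$$\omega\ge\frac\beta{\beta-\alpha}=1+f(\alpha). \tag{7}$$

Each unit of weight corresponds to stake at least $\beta-\alpha$. So every pool has stake at least $\beta\ge1$ and is winning. The ocean sits in the lightest pools, which have the highest ocean rate.

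Now consider an atomic player of stake $a$, and let $V$ be the total weight of the other members of her pool. We have $V\ge1$ by (7), and $V\le\omega$ by construction. Thus, in every pool, the other players have total weight at least $V$. If she places total stake $s\le a$ in some pool, it earns at most

$$\frac{f(s)}{f(s)+V}=\frac s{\beta V-(V-1)s}\le\frac s{\beta V-(V-1)a}.$$

Summing over the pools, any Sybil strategy earns at most $a/(\beta V-(V-1)a)$, which is exactly her current payment.

For $\alpha=1$ we have $C=4$, so $OPT(G)\le\lfloor m(N)\rfloor\le4K+3$. This gives the last statement. ∎

## 7 Conclusions

We have studied how much decentralization is compatible with resilience to Sybil attacks in threshold pool formation. Our findings are the following.

1. The Talmud scheme has SPoS at most 2 when the ocean has mass at least $6h$. Its SPoS is 1 when the ocean has mass at least $2h$ and holds half of all stake.
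2. The factor 2 is optimal among regular schemes for every ocean mass of at least $6h$. Over all games, no scheme of any kind guarantees less than 2.
3. The Shapley and proportional schemes have unbounded SPoS for every fixed ocean mass.
4. The proportional-to-odds scheme has constant SPoS in every game. If stakes are at most $\alpha h\le h/2$, its SPoS in large games is at most $1/(1-\alpha)+o(1)$.

### 7.1 Future work

The main remaining question concerns oceans of mass less than $6h$. For large games and regular schemes, the optimal ratio there lies between 2 and 4, and Remark 2 suggests that it may be 2. We also do not know whether irregular schemes can beat 2 in large games.

Our equilibria resist attacks by individual players. It would be natural to consider colluding groups as well, to study other pool reward functions, and to ask whether simple dynamics converge to balanced pools.
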